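\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Noncommutative tori and M\"obius disjointness]{M\"obius disjointness for noncommutative toral automorphisms: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

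\subjclass[2020]{Primary 46L55; Secondary 37A44, 43A25}
\keywords{noncommutative tori; M\"obius function; entropy; nilsequences}

\begin{abstract}
Let $\alpha$ be the automorphism of a noncommutative torus $A_\Theta$ given by a matrix $S\in GL(d,\Z)$. Huang, Lian, Shao and Ye proved that, when $\alpha$ has zero Voiculescu--Brown entropy, every sequence $\rho(\alpha^nu)$ is the sum of a nilsequence and a zero-density sequence. We determine all pairs $(S,\Theta)$ for which this conclusion holds. It is equivalent to zero contractive approximation entropy, to M\"obius disjointness, and to an explicit arithmetic condition. For a hyperbolic $S\in SL(2,\Z)$ with eigenvalue $\lambda$, acting on the rotation algebra $A_\theta$, the condition is $\theta\notin\Q(\lambda)$. These examples have positive Voiculescu--Brown entropy and answer a question of Kerr and Li. The first three properties remain equivalent for twisted group $C^*$-algebras of all countable nilpotent groups.
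\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sarnak Conjecture}\

\medskip

Let $\mu$ be the M\"obius function. A bounded sequence $\{a_n\}$ is \emph{linearly disjoint} from $\mu$ if
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)a_n=0 .$$
Sarnak \cite{Sa} conjectured that this holds for $a_n=f(T^nx)$ whenever $T$ is a homeomorphism of a compact metric space with zero topological entropy and $f$ is continuous. The known cases include nilsystems \cite{GT} and zero entropy affine maps of compact abelian groups \cite{LS}.

\subsection{Sarnak Conjecture for noncommutative tori}\

\medskip

For an automorphism $\alpha$ of a unital $C^*$-algebra $A$, the corresponding sequences are $\{\rho(\alpha^nu)\}_{n\in\Z}$, where $\rho$ is a state and $u\in A$. Two entropies are available: the Voiculescu--Brown entropy $ht(\alpha)$, for exact $A$, and the contractive approximation entropy $hc(\alpha)$ of Kerr and Li \cite{KL1}. The latter vanishes exactly when the induced homeomorphism of the state space has zero topological entropy. As H.~Li observed, Sarnak Conjecture is equivalent to its $C^*$-algebra version with either entropy; see \cite{HLSY,WY}. If $ht(\alpha)=0$ then $hc(\alpha)=0$. Kerr and Li asked whether $ht(\alpha)>hc(\alpha)$ can occur \cite[Question 4.5]{KL1}.

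Write $e(t)=e^{2\pi it}$, $\T=\R/\Z$ and $\U=e(\T)$. Let $\Theta=(\theta_{jk})$ be a real skew-symmetric $d\times d$ matrix, viewed also as the form $\Theta(x,y)=\sum\theta_{jk}x_jy_k$. The noncommutative torus $A_\Theta$ is the universal $C^*$-algebra on unitaries $u_g$, $g\in\Z^d$, which are the ordered products of powers of $d$ unitary generators and satisfy
$$u_gu_h=e(\Theta(g,h))\,u_hu_g .$$
Suppose that $S\in GL(d,\Z)$ preserves $\Theta$ modulo $\Z$ on $\Z^d$. Then there are automorphisms $\alpha$ with $\alpha(u_g)\in\U u_{Sg}$ for all $g$. We call any of them a \emph{noncommutative toral automorphism} with data $(S,\Theta)$.

Huang, Lian, Shao and Ye \cite[Theorem A]{HLSY} proved that if $ht(\alpha)=0$, then each $\{\rho(\alpha^nu)\}$ is an \emph{almost nilsequence}, that is, a nilsequence plus a zero-density sequence. By the bounds of Voiculescu \cite{Vo} and Kerr--Li \cite{KL2}, their hypothesis says that all eigenvalues of $S$ are roots of unity. It does not involve $\Theta$.

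For other matrices the dynamics does depend on $\Theta$. Take $d=2$, $\theta=\theta_{12}$, and $S$ hyperbolic with expanding eigenvalue $\lambda$. Narnhofer and Thirring \cite{NT} showed that for Lebesgue almost every $\theta$ the trace is the only invariant state and has zero Connes--Narnhofer--Thirring entropy. Neshveyev \cite{Ne} showed that this entropy is positive for $\theta\in\Z+2\lambda^2\Z$. States invariant under the whole symplectic group are treated in \cite{BMP}.

\subsection{Main results of the paper}\

\medskip

We replace the hypothesis $ht(\alpha)=0$ by a necessary and sufficient one. If $V\subseteq\Q^d$ is a subspace invariant under $S^q$, write $V\otimes\R=V^s\oplus V^c\oplus V^u$ according to the eigenvalues of $S^q$ of modulus $<1$, $=1$ and $>1$.

\begin{de}\label{def-res}
The pair $(S,\Theta)$ is \emph{resonant} if there are an integer $q\ge1$, a nonzero $S^q$-invariant subspace $V\subseteq\Q^d$ on which no eigenvalue of $S^q$ is a root of unity, and a bilinear form $Q:V\times V\to\Q$ whose real extension satisfies
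$$Q=\Theta\ \text{ on }V^s\times V^u,\qquad Q\ \text{ is skew-symmetric on }V^c .$$
\end{de}

\begin{thmA}
Let $\alpha$ be a noncommutative toral automorphism of $A=A_\Theta$ with data $(S,\Theta)$. Each of the following holds if and only if $(S,\Theta)$ is not resonant.
\begin{enumerate}
\item $hc(\alpha)=0$.
\item For all states $\rho$ and all $u\in A$, $\{\rho(\alpha^nu)\}_{n\in\Z}$ is an almost nilsequence.
\item For all states $\rho$ and all $u\in A$, $\{\rho(\alpha^nu)\}$ is linearly disjoint from $\mu$.
\item For all $u\in A$, $\big\|\frac1N\sum_{n=1}^N\mu(n)\alpha^nu\big\|\to0$.
\end{enumerate}
If $(S,\Theta)$ is resonant, then there is $u\in A$ such that every sequence in $[-1,1]^\Z$ equals $\{\rho(\alpha^nu)\}_{n\in\Z}$ for some state $\rho$.
\end{thmA}

When $ht(\alpha)=0$ no subspace $V$ qualifies, so Theorem A contains the theorem of \cite{HLSY}. It also proves the contractive approximation entropy version of Sarnak Conjecture, together with its converse, for all noncommutative toral automorphisms. In dimension two it takes the following form, where $\tau$ is the canonical trace.

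\begin{cor}\label{cor-2}
Let $d=2$, and let $S\in SL(2,\Z)$ have an eigenvalue $\lambda$ with $|\lambda|>1$. Then {\rm(1)--(4)} hold if and only if $\theta\notin\Q(\lambda)$, and also if and only if $\tau$ is the only $\alpha$-invariant state. In that case
$$\lim_{N\to\infty}\ \sup_\rho\ \frac1N\sum_{n=1}^N|\rho(\alpha^nu)-\tau(u)|=0\qquad(u\in A),$$
and $hc(\alpha)=0<\frac12\log|\lambda|\le ht(\alpha)$.
\end{cor}

For instance, the quantized cat map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is M\"obius disjoint exactly when $\theta\notin\Q(\sqrt5)$. The corollary identifies the exceptional set for unique ergodicity in \cite{NT}, and it answers the question of Kerr and Li affirmatively.

\medskip

We deduce Theorem A from two further theorems. Let $G$ be a countable group and $\omega:G\times G\to\U$ a normalized $2$-cocycle. Let $C^*(G,\omega)$ be the universal $C^*$-algebra on unitaries $u_g$ with $u_gu_h=\omega(g,h)u_{gh}$; noncommutative tori are the case $G=\Z^d$. An automorphism $\alpha$ is \emph{affine} if $\alpha(u_g)\in\U u_{Sg}$ for some automorphism $S$ of $G$.

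For $g\in G$ let $H_g$ be the subgroup generated by $\{S^ng:n\in\Z\}$. We call $g$ \emph{quasi-unipotent} if $(S^m-1)^k$ annihilates $H_g/[H_g,H_g]$ for some $m,k\ge1$. We call an element $u$ of the algebra \emph{null} if
$$\lim_{N\to\infty}\ \sup_\rho\ \frac1N\sum_{n=1}^N|\rho(\alpha^nu)|=0,$$
the supremum being over all states.

\begin{thmB}
Let $G$ be a countable nilpotent group and $\alpha$ an affine automorphism of $A=C^*(G,\omega)$. Then {\rm(1)--(4)} are equivalent to one another and to each of the following.
\begin{enumerate}
\item[(5)] If $g$ is not quasi-unipotent, then every $\alpha$-invariant state vanishes at $u_g$.
\item[(6)] If $g$ is not quasi-unipotent, then $u_g$ is null.
\end{enumerate}
If these conditions fail, then there is $u\in A$ such that every sequence in $[-1,1]^\Z$ equals $\{\rho(\alpha^nu)\}_{n\in\Z}$ for some state $\rho$.
\end{thmB}

The arithmetic comes from a rigidity statement for linear recurrences modulo one. Let $B(\Z)$ be the Fourier--Stieltjes algebra and $\sigma$ the shift, $(\sigma x)_k=x_{k+1}$. A sequence $x$ with values in $\R$ or $\T$ is a \emph{solution} of $f\in\Z[t]$ if $f(\sigma)x=0$.

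\begin{thmC}
Let $f\in\Z[t]$ be monic, irreducible and not cyclotomic, with $f(0)=\pm1$, and let $x:\Z\to\T$ be a solution of $f$. Suppose that $e(x)\Psi\in B(\Z)$ for some real $\Psi\in B(\Z)$ with $\inf\Psi>0$. Then there are an integer $m\ge1$, a bounded real solution $a$ of $f$, and a real sequence $b$ with $b_k\to0$ as $|k|\to\infty$, such that
$$mx_k\equiv a_k+b_k\pmod 1\qquad(k\in\Z).$$
\end{thmC}

Several ingredients are borrowed. The almost nilsequence property for quasi-unipotent elements comes from \cite[Theorem B]{HLSY}. The idea that commutation phases obstruct invariant states goes back to \cite{NT}. Cancelling those phases in a tensor product is a device of \cite{NST,KL2}, and lacunarity of orbits is exploited in \cite{Ne}. Control of weighted averages by Gowers norms is standard; see for example \cite{FH}. The proof of Theorem C adapts Helson's translation lemma \cite[Chapter 3]{Ru} and the minimal norm argument in the It\^o--Amemiya proof of Cohen's idempotent theorem \cite{IA}. The passage from Theorem C to resonance follows the classical argument of Pisot and Vijayaraghavan.

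We do not know whether Theorem B holds for all countable groups, and we obtain no rate of convergence in Corollary \ref{cor-2}.

\subsection{Organization of the paper}\

\medskip

Section \ref{sec-pre} collects the results that we quote. In Section \ref{sec-A} we prove Theorem A and Corollary \ref{cor-2}, assuming Theorems B and C. Those two theorems are proved, independently of each other, in Sections \ref{sec-B} and \ref{sec-C}.

\section{Preliminaries}\label{sec-pre}

\subsection{Contractive approximation entropy}\

\medskip

We use $hc$ only through the following characterization.

\begin{thm}[{\cite[Theorem 3.5]{KL1}}]\label{KL}
Let $\alpha$ be an isometric automorphism of a Banach space $X$. Then $hc(\alpha)>0$ if and only if there are $u\in X$, $\delta>0$ and a set $I\subseteq\Z$ of positive density such that
$$\Big\|\sum_{n\in I}a_n\alpha^nu\Big\|\ge\delta\sum_{n\in I}|a_n|$$
for all finitely supported complex sequences $\{a_n\}$. The element $u$ may be taken from any given set with dense linear span.
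\end{thm}

\subsection{Almost nilsequences}\

\medskip

A \emph{nilsequence} is a uniform limit of sequences $\{F(T^nx)\}_{n\in\Z}$, where $T$ is a translation on a compact nilmanifold and $F$ is continuous. A bounded sequence $\{a_n\}$ has \emph{zero density} if $\frac1{2N+1}\sum_{|n|\le N}|a_n|\to0$. Almost nilsequences are linearly disjoint from $\mu$ by \cite{GT}.

\begin{thm}[{\cite[Proposition 3.10, Lemma 4.3, Theorem B]{HLSY}}]\label{HLSY}\
\begin{enumerate}
\item[(a)] The almost nilsequences form a closed subspace of $\ell^\infty(\Z)$.
\item[(b)] If $\{a_{mn+r}\}_{n}$ is an almost nilsequence for each $0\le r<m$, then so is $\{a_n\}_n$.
\item[(c)] If unitary operators $U_1,\dots,U_l$ generate a nilpotent group and $p_1,\dots,p_l$ are integer-valued polynomials, then $\{\langle U_1^{p_1(n)}\cdots U_l^{p_l(n)}\xi,\eta\rangle\}_n$ is an almost nilsequence for all vectors $\xi,\eta$.
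\end{enumerate}
\end{thm}

\subsection{Gowers norms}\

\medskip

For a finitely supported $w:\Z\to\C$ put $\Delta_hw(n)=w(n+h)\overline{w(n)}$ and
$$\|w\|_{U^s}^{2^s}=\sum_{n,h_1,\dots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}w(n).$$
For any $w$ put $\|w\|_{U^s[N]}=N^{-(s+1)/2^s}\|w1_{[1,N]}\|_{U^s}$. When $s\ge2$, $\|\cdot\|_{U^s}$ is a norm invariant under multiplication by characters. Hence it does not increase when $w$ is restricted to a residue class. By \cite{GT,GTZ} (see \cite{TT} for a quantitative form),
\begin{equation}\label{mu-unif}
\lim_{N\to\infty}\|\mu\|_{U^s[N]}=0\qquad\text{for every }s\ge2 .
\end{equation}

\subsection{Fourier--Stieltjes transforms and recurrences}\

\medskip

The algebra $B(\Z)$ consists of the transforms $k\mapsto\int_\U z^k\,d\nu(z)$ of complex measures $\nu$. It is spanned by the positive definite sequences and is closed under shifts and complex conjugation. It contains all summable sequences and all \emph{trigonometric polynomials} $k\mapsto\sum_{j=1}^l c_jz_j^k$ with $z_j\in\U$. We write
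$$\mathcal R=\{x:\Z\to\T\ :\ e(x)\Psi\in B(\Z)\text{ for some real }\Psi\in B(\Z)\text{ with }\inf\Psi>0\}.$$
Taking products and conjugates shows that $\mathcal R$ is a shift-invariant group.

Let $f$ be as in Theorem C. Its roots $\lambda_j$ are simple, and its real solutions have the form $\sum_jc_j\lambda_j^k$. Thus a real solution bounded on a half-line is a trigonometric polynomial plus a term decaying exponentially on that half-line. A real solution bounded on $\Z$ is a trigonometric polynomial.

\section{Noncommutative toral automorphisms: Proof of Theorem A}\label{sec-A}

In this section $\alpha$ has data $(S,\Theta)$, and we assume Theorems B and C. A vector $g\in\Z^d$ is quasi-unipotent exactly when $(S^m-I)^kg=0$ for some $m,k\ge1$. This is unchanged if $S$ is replaced by a positive power.

\subsection{Invariant forms}\

\medskip

Let $R=S^q$, and let $V\subseteq\Q^d$ be a minimal nonzero $R$-invariant subspace. Then $R|_V$ has an irreducible characteristic polynomial, so it has simple eigenvalues $\lambda_i$ and an eigenbasis $v_i$ of $V\otimes\C$. We extend bilinear forms bilinearly to $V\otimes\C$, and call a form \emph{rational} if it takes rational values on $V\times V$. For a real form $E$ define $E^\natural$ by
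$$E^\natural(v_i,v_j)=\begin{cases}E(v_i,v_j)&\text{if }\lambda_i\lambda_j=1,\\0&\text{otherwise.}\end{cases}$$

\begin{lem}\label{lem-forms}
The form $E^\natural$ is real and $R$-invariant, and it is rational if $E$ is. The form $\Theta-\Theta^\natural$ is rational on $V$.
\end{lem}

\begin{proof}
The operator $\Lambda E=E(R\,\cdot,R\,\cdot)-E$ is defined over $\Q$ and is diagonalizable over $\C$, with eigenvalues $\lambda_i\lambda_j-1$. The map $E\mapsto E^\natural$ is the projection onto its kernel along its image, so it is defined over $\Q$. Finally, $\Theta-\Theta^\natural$ lies in the image, where $\Lambda$ is invertible, and $\Lambda(\Theta-\Theta^\natural)=\Lambda\Theta$ is rational.
\end{proof}

\subsection{From invariant states to resonance}\

\medskip

\begin{lem}\label{lem-vdw}
Let $F\in\Z[t]$ be monic with $F(0)\ne0$, and suppose that no quotient of two distinct roots of $F$ is a root of unity. Let $x:\Z\to\T$ be a solution of $F$. Suppose that $\psi$ and $e(x)\psi$ belong to $B(\Z)$, and that $\{k:|\psi(k)|\ge c\}$ has bounded gaps for some $c>0$. Then $mx\in\mathcal R$ for some $m\ge1$.
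\end{lem}

\begin{proof}
Let $D=\deg F$ and $h\ge1$. Suppose that $F$ divides $p(t^h)$, where $\deg p<D$. For each root $\lambda$ of $F$, the polynomial $p$ vanishes at $\lambda^h$ to order at least the multiplicity of $\lambda$. The numbers $\lambda^h$ are distinct, so $p=0$. Since $t$ is invertible modulo $F$, it follows that $\{t^i:i\in P\}$ is a basis of $\Q[t]/(F)$ for every arithmetic progression $P$ of $D$ positive integers.

By van der Waerden's theorem there is $L$ with the following property: for every $k\in\Z$, some $D$-term progression $P\subseteq[1,L]$ has $|\psi(k+i)|\ge c$ for all $i\in P$. There are finitely many $D$-term progressions $P$ in $[1,L]$. So there are $m\ge1$ and integers $n_{P,i}$ such that $m\equiv\sum_{i\in P}n_{P,i}t^i\pmod F$ for each of them. As $F$ is monic, these congruences hold in $\Z[t]$, and hence
$$mx_k=\sum_{i\in P}n_{P,i}\,x_{k+i}.$$
Put $\Psi_P(k)=\prod_{i\in P}|\psi(k+i)|^{2|n_{P,i}|}$. Since $|\psi|^2$ and $e(\pm x)|\psi|^2$ lie in $B(\Z)$, so do $\Psi_P$ and $e(mx)\Psi_P$. The sum $\Psi=\sum_P\Psi_P$ has positive infimum by the choice of $L$.
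\end{proof}

\begin{prop}\label{prop-to}
Suppose that $\phi(u_g)\ne0$ for some $\alpha$-invariant state $\phi$ and some $g$ that is not quasi-unipotent. Then $(S,\Theta)$ is resonant.
\end{prop}

\begin{proof}
Choose $q$ so that no quotient of two distinct eigenvalues of $R=S^q$ is a root of unity. Any common multiple of the orders of those quotients of eigenvalues of $S$ that are roots of unity will do. Put
$$W=u_g,\qquad W_k=\alpha^{qk}W,\qquad x_k=\Theta(g,R^kg)\bmod1 .$$

\medskip
\noindent\textbf{Step 1: a multiple of $x$ lies in $\mathcal R$.}
We have $W_kW^*=e(x_k)W^*W_k$. By invariance of $\phi$, both
$$\psi(k)=\phi(W^*W_k)\qquad\text{and}\qquad e(x_k)\psi(k)=\phi(W_kW^*)$$
are positive definite. In the GNS representation of $\phi$, with cyclic vector $\Omega$, we have $\psi(k)=\langle U^kW\Omega,W\Omega\rangle$ for a unitary $U$ fixing $\Omega$. By the mean ergodic theorem, the averages of $\psi$ over long intervals converge uniformly to a limit that is at least $|\phi(W)|^2>0$. Hence $\{k:|\psi(k)|\ge|\phi(W)|^2/2\}$ has bounded gaps. The sequence $x$ is a solution of the characteristic polynomial of $R$, so Lemma \ref{lem-vdw} gives $m_1\ge1$ with $m_1x\in\mathcal R$.

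\medskip
\noindent\textbf{Step 2: passing to a minimal subspace.}
The minimal polynomial of the vector $g$ under $R$ factors as $fp$, where $f,p\in\Z[t]$ are monic and $f$ is irreducible and not cyclotomic. Also $f(0)=\pm1$. Put $h=m_1p(R)g\ne0$ and $V=\Q[R]h$. Then $V$ is minimal, and $R|_V$ has characteristic polynomial $f$. The sequence $x'_k=\Theta(h,R^kh)\bmod1$ is an odd solution of $f$, and
$$x'=m_1^2\,p(\sigma)p(\sigma^{-1})x\in\mathcal R .$$
By Theorem C, $mx'\equiv a+b$ with $m,a,b$ as in that theorem.

\medskip
\noindent\textbf{Step 3: the rational form.}
If no two roots of $f$ have product $1$, then $\Theta^\natural=0$. In that case $\Theta$ is rational on $V$ by Lemma \ref{lem-forms}, and we take $Q=\Theta$.

Otherwise, by irreducibility, the set of roots of $f$ is closed under inversion. The rational form $\Theta-\Theta^\natural$ has bounded denominators on $V\cap\Z^d$. After multiplying $m,a,b$ by a positive integer, we therefore have
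$$m\,\Theta^\natural(h,R^kh)\equiv a_k+b_k\pmod1 .$$
The sequence $f(\sigma)b$ is integer-valued and tends to zero. So for large positive $k$, $b_k$ agrees with a real solution $b^+_k$ of $f$ that decays at $+\infty$. The real solution
$$n_k=m\,\Theta^\natural(h,R^kh)-a_k-b_k^+$$
is an integer for large $k$, and hence for all $k$, because $f(0)=\pm1$.

Normalize the eigenbasis so that $h=\sum_iv_i$, and write $(a_k+b_k^+)/m=\sum_jc_j\lambda_j^k$. Define an $R$-invariant form $E$ by $E(v_i,v_j)=c_j$ if $\lambda_i\lambda_j=1$, and $E(v_i,v_j)=0$ otherwise. Then
$$(\Theta^\natural-E)(R^ih,R^jh)=n_{j-i}/m .$$
The vectors $R^ih$ span $V$, so $\Theta^\natural-E$ is rational. Hence $Q=\Theta-E$ is rational. Since $c_j=0$ when $|\lambda_j|>1$, we have $Q=\Theta$ on $V^s\times V^u$.

It remains to consider $V^c$. Because $x'$ is odd, $a_k+a_{-k}\to0$ modulo $1$. This sequence is a trigonometric polynomial, so each of its values is a limit of values at times tending to infinity. It is therefore integer-valued. A bounded integer solution of $f$ is periodic, and so it is zero, as no root of $f$ is a root of unity. Thus $a$ is odd, which means that $c_i=-c_j$ whenever $\lambda_i\lambda_j=1$ and $|\lambda_j|=1$. So $E$, and with it $Q$, is skew-symmetric on $V^c$.
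\end{proof}

\subsection{From resonance to a non-null element}\

\medskip

\begin{lem}\label{lem-weyl}
Let $A$ be a unital $C^*$-algebra with a tracial state $\tau$, and let $y\in B(\Z)$ be real and odd. Suppose that unitaries $W_n\in A$ satisfy $W_nW_l=e(y_{l-n})W_lW_n$ for all $n,l$. Then there is $\delta>0$ such that
$$\sup_\rho\sum_{n=1}^N|\rho(W_n)|\ge\delta N\qquad\text{for all }N\ge 1.$$
\end{lem}

\begin{proof}
The sequence $iy$ is the transform of a real measure, so $iy=p_+-p_-$ with $p_\pm$ positive definite. Then $p=p_++\overline{p_-}$ is positive definite and $\operatorname{Im}p=y$. Choose vectors $\xi_n$ in a Hilbert space with $\langle\xi_n,\xi_l\rangle=2\pi p(n-l)$. Let $Y_n$ be the Weyl operator of $\xi_n$ on the symmetric Fock space, and let $\varphi_0$ be the vacuum state \cite[Section 5.2]{BR}. Then
$$Y_nY_l=e^{i\operatorname{Im}\langle\xi_n,\xi_l\rangle}Y_lY_n=e(-y_{l-n})Y_lY_n,\qquad\varphi_0(Y_n)=e^{-\|\xi_n\|^2/4}=:c,$$
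where $c>0$ does not depend on $n$. The unitaries $Z_n=W_n\otimes Y_n$ commute. So $Z_1,\dots,Z_N$ generate an algebra $C(X)$ inside the minimal tensor product.

Choose a finite partition of unity $\{h_i\}$ in $C(X)$ and points $z_i\in X$ with
$$\Big\|Z_n-\sum_iZ_n(z_i)h_i\Big\|\le\frac c2\qquad(1\le n\le N).$$
Put $a_i=(\mathrm{id}\otimes\varphi_0)(h_i)\in A$. Then $a_i\ge0$, $\sum_ia_i=1$, and $\|cW_n-\sum_iZ_n(z_i)a_i\|\le c/2$. Multiplying by $W_n^*$ and applying $\tau$ gives
$$\sum_i|\tau(a_iW_n)|=\sum_i|\tau(a_iW_n^*)|\ge\frac c2 .$$
Each functional $\tau(a_i\,\cdot)$ is $\tau(a_i)$ times a state, and $\sum_i\tau(a_i)=1$. Summing over $n$, we find that one of these states satisfies $\sum_{n=1}^N|\rho(W_n)|\ge cN/2$.
\end{proof}

\begin{prop}\label{prop-from}
If $(S,\Theta)$ is resonant, then there is $g\in\Z^d$, not quasi-unipotent, such that $u_g$ is not null.
\end{prop}

\begin{proof}
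Take $q,V,Q$ from Definition \ref{def-res} and put $R=S^q$. The conditions pass to invariant subspaces, so we may assume that $V$ is minimal. Let $E=(\Theta-Q)^\natural$. Then $E(v_i,v_j)=0$ whenever $|\lambda_j|>1$, and $E$ is skew-symmetric on $V^c$. By Lemma \ref{lem-forms}, $\Theta-E=(\Theta-\Theta^\natural)+Q^\natural$ is rational.

Choose a nonzero $g\in V\cap\Z^d$ so divisible that $(\Theta-E)(g,R^kg)\in\Z$ for all $k$. This $g$ is not quasi-unipotent. Writing $g=g^s+g^c+g^u$, we get
$$\Theta(g,R^kg)\equiv a_k+b_k\pmod1,\qquad a_k=E(g^c,R^kg^c),\quad b_k=E(g^u,R^kg^s).$$
Here $a$ is an odd trigonometric polynomial, and $b_k$ decays exponentially as $k\to+\infty$. Hence $y_k=a_k+\operatorname{sgn}(k)\,b_{|k|}$ defines a real odd element of $B(\Z)$. Since $\Theta(g,R^kg)$ is odd modulo $1$ and vanishes at $k=0$, it is congruent to $y_k$ for every $k\in\Z$. Lemma \ref{lem-weyl}, applied to $W_n=\alpha^{qn}u_g$, shows that $u_g$ is not null.
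\end{proof}

\subsection{Proof of Theorem A and Corollary \ref{cor-2}}\

\medskip

\begin{proof}[Proof of Theorem A]
If $(S,\Theta)$ is not resonant, then condition (5) of Theorem B holds by Proposition \ref{prop-to}. If it is resonant, then (6) fails by Proposition \ref{prop-from}. Theorem B gives all the assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-2}]
Every positive power of $S$ has irrational eigenvalues. So in Definition \ref{def-res} we must have $V=\Q^2$ and $V^c=0$. The lines $V^s$ and $V^u$ are spanned by $v=(1,\gamma)$ and $v^*=(1,\gamma^*)$, where $\gamma,\gamma^*$ are conjugate irrational elements of $\Q(\lambda)$. As $Q$ runs over all rational forms, $Q(v,v^*)$ runs over
$$\Q+\Q\gamma+\Q\gamma^*+\Q\gamma\gamma^*=\Q(\lambda).$$
On the other hand $\Theta(v,v^*)=\theta(\gamma^*-\gamma)$. Thus resonance means that $\theta\in\Q(\lambda)$.

Only $g=0$ is quasi-unipotent, so (5) says that $\tau$ is the only invariant state. The null elements form a closed subspace, so (6) implies that $u-\tau(u)1$ is null for every $u$. The lower bound for $ht(\alpha)$ is \cite[Theorem 2.7]{KL2}; by \cite[Lemma 2.4]{KL2} it is unaffected by the choice of scalars in $\alpha(u_g)\in\U u_{Sg}$.
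\end{proof}

\begin{rem}
Suppose that $S$ is hyperbolic and that all its positive powers have irreducible characteristic polynomials. Then only countably many $\Theta$ are resonant. Indeed $V=\Q^d$, the skew-symmetric form $\Theta^\natural$ is determined by its values on $V^s\times V^u$ and hence by $(q,Q)$, and $\Theta-\Theta^\natural$ is rational.

On the other hand, the tensor product of the automorphisms of $A_\theta$ and $A_{-\theta}$ given by a hyperbolic $S\in SL(2,\Z)$ is always resonant: take the diagonal for $V$, and $Q=0$. So properties (1)--(4) are not preserved by tensor products.
\end{rem}

\section{Nilpotent case: Proof of Theorem B}\label{sec-B}

Throughout this section $G$ is countable and nilpotent, and $\alpha$ is an affine automorphism of $A=C^*(G,\omega)$. We fix $g\in G$ and write $W=u_g$ and $H=H_g$.

\subsection{Quasi-unipotent elements}\

\medskip

\begin{prop}\label{prop-qu}
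Let $g$ be quasi-unipotent. Then $\{\rho(\alpha^nW)\}_n$ is an almost nilsequence for every state $\rho$. Moreover, there are $s\ge2$ and $C$ such that for all $N$ and all $w:[1,N]\to\C$,
\begin{equation}\label{gvn}
\Big\|\frac1N\sum_{n=1}^Nw(n)\alpha^nW\Big\|\le C\|w\|_{U^s[N]} .
\end{equation}
\end{prop}

\begin{proof}
Let $S^m$ be unipotent on $H/[H,H]$, and let $H=H_1\supseteq H_2\supseteq\cdots$ be the lower central series. Each $H_j/H_{j+1}$ is an equivariant quotient of the $j$th tensor power of $H/[H,H]$, so $S^m$ is unipotent on it too. The groups $\widetilde H_j=\{zu_h:z\in\U,\ h\in H_j\}$, followed by the trivial group, form a finite central series of $\widetilde H_1$. The automorphism $\alpha^m$ is unipotent on each factor. Refining each factor by the images of the powers of $\alpha^m-1$, we see that $\Gamma=\widetilde H_1\rtimes_{\alpha^m}\Z$ is nilpotent. Let $k\ge1$ be its class.

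Extend $\rho$ to a state of $A\rtimes_\alpha\Z$, and let $(\pi,\xi)$ be its GNS representation. If $T$ is the unitary implementing $\alpha^m$ there, then
$$\rho(\alpha^{mn+r}W)=\langle T^n\pi(\alpha^rW)T^{-n}\xi,\xi\rangle .$$
The unitaries $T$ and $\pi(\alpha^rW)$ lie in a homomorphic image of $\Gamma$. The first assertion now follows from Theorem \ref{HLSY}(b),(c).

For a sequence $Y(n)$ of unitaries put $D_hY(n)=Y(n)^*Y(n+h)$. If $v:\Z\to\C$ is supported in $[0,N]$, the $C^*$-identity gives
$$\Big\|\sum_nv(n)Y(n)\Big\|^2\le\sum_{|h|\le N}\Big\|\sum_n\Delta_hv(n)\,D_hY(n)\Big\| .$$
Suppose that $D_{h_1}\cdots D_{h_k}Y\equiv1$ for all $h_1,\dots,h_k$. Induction on $k$, with H\"older's inequality, yields
$$\Big\|\sum_nv(n)Y(n)\Big\|^{2^k}\le(3N)^{2^k-k-1}\sum_{|h_1|,\dots,|h_k|\le N}\Big|\sum_n\Delta_{h_1}\cdots\Delta_{h_k}v(n)\Big| .$$
By the Cauchy--Schwarz inequality, with $s=k+1$,
$$\Big\|\sum_nv(n)Y(n)\Big\|\le(3N)^{1-(s+1)/2^s}\|v\|_{U^s} .$$

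This applies to $Y(n)=\alpha^{mn}(W')$ for any $W'\in\widetilde H_1$. Indeed, $D_hY$ is the sequence of the same form attached to $W'^{-1}\alpha^{mh}(W')$, which is the commutator in $\Gamma$ of $W'$ and an element of $\Z$. Extend $w$ by zero, and take $W'=\alpha^rW$ and $v(n)=w(mn+r)$ for $0\le r<m$. Then $\|v\|_{U^s}=\|w1_{r+m\Z}\|_{U^s}\le\|w\|_{U^s}$. Summing over $r$ gives \eqref{gvn} with $C=3m$.
\end{proof}

\subsection{The remaining elements}\

\medskip

\begin{prop}\label{prop-riesz}
If $g$ is not quasi-unipotent, there is $\kappa>0$ with the following property. For every state $\rho$ and every $c\in[-1,1]^\Z$ there is a state $\rho_c$ such that
$$\rho_c(\alpha^nW)=\kappa\,c_n\,\rho(\alpha^nW)\qquad(n\in\Z).$$
\end{prop}

\begin{proof}
We have $H/[H,H]\cong\Z[t^{\pm1}]/J$ for an ideal $J$, where $t$ acts as $S$ and $g$ corresponds to $1$. By assumption, $J$ is disjoint from the multiplicative set generated by the polynomials $t^m-1$, $m\ge1$. So $J$ is contained in a prime ideal disjoint from that set. Passing to the field of fractions $\F$ of the quotient, we obtain a homomorphism $H\to(\F,+)$ with $S^ng\mapsto\lambda^n$, where $\lambda\ne0$ generates $\F$ and is not a root of unity.

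There is an absolute value on $\F$ with $|\lambda|\ne1$. If $\lambda$ is transcendental over the prime field, use the degree. Otherwise $\F$ is a number field, and Kronecker's theorem applies. Reversing the index $n$ if necessary, we may assume that $L=|\lambda|>1$. Choose $q$ so large that $\eta=\sum_{j\ge1}L^{-qj}$ is less than $1-L^{-1}$, and also less than $|2|$ if $2\ne0$ in $\F$.

Fix a residue class $P$ modulo $q$. Consider a finite sum $\sum_{j\in P}\epsilon_j\lambda^j$ with $\epsilon_j\in\{0,\pm1\}$ not all zero, and let $l$ be the largest index with $\epsilon_l\neq0$. Its absolute value lies in
$$[(1-\eta)L^l,(1+\eta)L^l]\subset(L^{l-1},L^{l+1}).$$
So the sum is nonzero, and it can equal $\lambda^n$ only if $l=n$. In that case $\sum_{j<n}\epsilon_j\lambda^j=(1-\epsilon_n)\lambda^n$, and the left side has absolute value at most $\eta L^n$. This forces $1-\epsilon_n=0$ in $\F$, and then $\epsilon_j=0$ for all $j<n$.

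It follows that the Riesz products
$$\prod_{j\in P,\ |j|\le M}\big(1+c_j\operatorname{Re}\chi(\lambda^j)\big)\,d\chi$$
are probability measures on the dual of the discrete group $(\F,+)$. For $|n|\le M$, their Fourier coefficient at $\lambda^n$ is $\kappa_0c_n1_P(n)$. Here $\kappa_0=1$ in characteristic two, and $\kappa_0=1/2$ otherwise. Take a weak$^*$ limit as $M\to\infty$, average over the $q$ classes $P$, and pull the Fourier transform back to $H$. Extending by zero, we get a positive definite function $\varphi$ on $G$, equal to $1$ at the identity, with
$$\varphi(S^ng)=\kappa c_n,\qquad\kappa=\kappa_0/q .$$

Let $\pi_\rho$ and $\pi_\varphi$ be the GNS representations of $\rho$ and $\varphi$. The unitaries $\pi_\rho(u_h)\otimes\pi_\varphi(h)$ satisfy the defining relations of $A$. Hence there is a state with $\rho_c(u_h)=\varphi(h)\rho(u_h)$ for all $h\in G$. Since $\alpha^nW\in\U u_{S^ng}$, this is the required state.
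\end{proof}

\subsection{Proof of Theorem B}\

\medskip

\noindent\textbf{Case I: (6) holds.}
An invariant state vanishes on every null element, so (5) holds.

If $W$ is null, then $\{\rho(\alpha^nW)\}_{n\in\Z}$ has zero density for every state $\rho$, because each $\rho\circ\alpha^{-N-1}$ is again a state. Moreover, for $|w|\le1$,
\begin{equation}\label{null}
\Big\|\sum_{n=1}^Nw(n)\alpha^nW\Big\|\le2\sup_\rho\sum_{n=1}^N|\rho(\alpha^nW)|=o(N).
\end{equation}
By (6), every $u_g$ is either null or covered by Proposition \ref{prop-qu}. Together with \eqref{mu-unif}, this gives (2) and (4) for $u=u_g$. The $u_g$ have dense linear span, so (2) and (4) hold for all $u$, using Theorem \ref{HLSY}(a). Each of them implies (3).

Suppose that $hc(\alpha)>0$. Apply Theorem \ref{KL} to $\{u_g:g\in G\}$, and translate by powers of $\alpha$. We find $g$, $\delta>0$ and, for arbitrarily large $N$, sets $I_N\subseteq[1,N]$ such that
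$$\Big\|\sum_{n\in I_N}\epsilon_n\alpha^nu_g\Big\|\ge\delta N$$
for every choice of signs $\epsilon_n$. By \eqref{null}, $u_g$ is not null, so $g$ is quasi-unipotent. Now choose the signs independently and uniformly. Only cubes with two equal vertices contribute to the expectation of $\|\epsilon1_{I_N}\|_{U^s[N]}^{2^s}$, which is therefore $O_s(1/N)$. This contradicts \eqref{gvn}. Hence (1) holds.

\medskip
\noindent\textbf{Case II: (6) fails.}
Let $g$ be not quasi-unipotent, with $W=u_g$ not null. There are $\delta>0$, $N_j\to\infty$ and states $\rho_j$ with $\sum_{n=1}^{N_j}|\rho_j(\alpha^nW)|\ge\delta N_j$. For any finitely many complex numbers $z_n$ there are signs $c_n$ with
\begin{equation}\label{signs}
\Big|\sum c_nz_n\Big|\ge\frac12\sum|z_n| ,
\end{equation}
namely the signs of the real parts or those of the imaginary parts. So Proposition \ref{prop-riesz} gives states $\rho_j'$ with
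$$\Big|\frac1{N_j}\sum_{n=1}^{N_j}\rho_j'(\alpha^nW)\Big|\ge\frac{\kappa\delta}2 .$$
Any weak$^*$ limit point $\phi$ of the states $\frac1{N_j}\sum_{n=1}^{N_j}\rho_j'\circ\alpha^n$ is invariant and has $\phi(W)\ne0$. Thus (5) fails.

Put $u=W/(\kappa\phi(W))$. Applying Proposition \ref{prop-riesz} to $\phi$, we obtain for every $c\in[-1,1]^\Z$ a state $\phi_c$ with
$$\phi_c(\alpha^nu)=c_n\qquad(n\in\Z).$$
This is the last assertion of the theorem. Take $c_n=\mu(n)$ for $n\ge1$. The squarefree integers have positive density, so (3) fails, and hence so do (2) and (4). Finally, \eqref{signs} and the states $\phi_c$ give $\|\sum a_n\alpha^nu\|\ge\frac12\sum|a_n|$ for all finitely supported $\{a_n\}$. By Theorem \ref{KL}, (1) fails. \qed

\begin{rem}
By Case I, the weight $\mu$ in (4) may be replaced by any bounded sequence whose norms $\|\cdot\|_{U^s[N]}$ tend to zero for every $s$.
\end{rem}

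\section{Linear recurrences: Proof of Theorem C}\label{sec-C}

Let $f,x,\Psi$ be as in Theorem C. In this section ``solution'' means solution of $f$, and $|z|_\T$ is the distance from $z\in\T$ to $0$.

\subsection{Small solutions}\

\medskip

Let $1/(2\ep)$ be the sum of the absolute values of the coefficients of $f$. Suppose that a $\T$-valued solution $z$ has $|z_k|_\T<\ep$ on a half-line, or on $\Z$. Let $y$ be its real lift there with $|y_k|<\ep$. Then $f(\sigma)y$ takes integer values of modulus less than $1$. So on that half-line, or on $\Z$, the lift $y$ agrees with a real solution.

We call $z$ \emph{negligible} if the sequence $|z_k|_\T$ has zero density.

\begin{lem}\label{lem-small}
Let $z$ be a negligible $\T$-valued solution. If $|z_k|_\T<\ep$ for all large $|k|$, then $|z_k|_\T\to0$ exponentially as $|k|\to\infty$. If $|z_k|_\T<\ep$ for all $k$, then $z=0$.
\end{lem}

\begin{proof}
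On each of the two half-lines, the lift is a trigonometric polynomial plus an exponentially decaying term. The trigonometric polynomial has mean absolute value zero, so it vanishes. In the second case the lift is a trigonometric polynomial on all of $\Z$, and it vanishes for the same reason.
\end{proof}

\subsection{A Hilbert space model}\

\medskip

Let $\nu$ be the sum of the total variations of the two measures with transforms $\Psi$ and $e(x)\Psi$. Let $U$ be multiplication by the variable on $L^2(\U,\nu)$, and let $\xi$ be the constant function $1$. There are $\eta,\eta'\in L^2(\nu)$ with
$$\Psi(k)=\langle U^k\xi,\eta\rangle,\qquad e(x_k)\Psi(k)=\langle U^k\xi,\eta'\rangle .$$
Let $\K$ be the weak closure of $\{U^n\xi:n\in\Z\}$. It is compact and metrizable in the weak topology. For $\zeta\in\K$ put
$$\Psi_\zeta(k)=\langle U^k\zeta,\eta\rangle,\qquad\Psi'_\zeta(k)=\langle U^k\zeta,\eta'\rangle .$$
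By continuity $|\Psi'_\zeta|=\Psi_\zeta\ge c$, where $c=\inf\Psi>0$. So we can define $\Phi(\zeta)\in\T^\Z$ by
$$e(\Phi(\zeta))=\Psi'_\zeta/\Psi_\zeta .$$
Each coordinate of $\Phi$ is weakly continuous, $\Phi U=\sigma\Phi$, and $\Phi(\xi)=x$. In particular every $\Phi(\zeta)$ is a solution. For $\zeta,\zeta'\in\K$ we also have
\begin{equation}\label{lip}
|\Phi(\zeta)_k-\Phi(\zeta')_k|_\T\le c^{-1}\big(|\langle U^k(\zeta-\zeta'),\eta\rangle|+|\langle U^k(\zeta-\zeta'),\eta'\rangle|\big).
\end{equation}
Thus $\Phi$ is Lipschitz from the Hilbert norm to the uniform distance.

Let $P$ be multiplication by the indicator function of the atoms of $\nu$, and let $\zeta\in\K$. By Wiener's lemma, $U^n(\zeta-P\zeta)\to0$ weakly along a set of $n$ of density one. For every $\delta>0$, the set of $n$ with $\|U^nP\zeta-P\zeta\|<\delta$ has bounded gaps. Hence $P\zeta\in\K$, and we may put
$$Z(\zeta)=\Phi(\zeta)-\Phi(P\zeta).$$
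Like $\Phi$, the map $Z$ has weakly continuous coordinates, is Lipschitz, and satisfies $ZU=\sigma Z$. By \eqref{lip} and Wiener's lemma, every $Z(\zeta)$ is a negligible solution.

\subsection{The almost periodic part}\

\medskip

\begin{lem}\label{lem-ap}
For each $\zeta\in\K$ there are $m\ge1$ and a bounded real solution $a$ with $m\Phi(P\zeta)\equiv a\pmod1$. Moreover, $e(-\Phi(P\zeta))$ is the transform of a discrete measure.
\end{lem}

\begin{proof}
Choose $n\ge1$ with $U^nP\zeta$ so close to $P\zeta$ that $(\sigma^n-1)\Phi(P\zeta)$ is uniformly smaller than $\ep$. This sequence then lifts to a bounded real solution. No root of $f$ is a root of unity, so $\sigma^n-1$ is invertible on the space of bounded real solutions. Thus the lift is $(\sigma^n-1)a'$ for a bounded real solution $a'$.

The $\T$-valued sequence $\Phi(P\zeta)-a'$ is annihilated by both $\sigma^n-1$ and $f(\sigma)$. Since $t^n-1$ and $f$ are coprime over $\Q$, it is annihilated by some integer $m\ge1$. Take $a=ma'$.

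Finally, $e(-\Phi(P\zeta))$ is a periodic sequence times the exponential of a trigonometric polynomial. The discrete measures form a closed subalgebra under convolution, which gives the last assertion.
\end{proof}

\subsection{The negligible part}\

\medskip

Let $\K_\infty\subseteq\K$ be the set of weak limit points of $U^n\xi$ as $|n|\to\infty$. It is weakly compact and invariant under $U^{\pm1}$.

\begin{prop}\label{prop-vanish}
The map $Z$ vanishes on $\K_\infty$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem-small} and invariance, the weakly compact set
$$\mathcal E=\{\zeta\in\K_\infty:|Z(\zeta)_0|_\T\ge\ep\}$$
is nonempty. Choose $\zeta\in\mathcal E$ of minimal norm.

\medskip
\noindent\textbf{Claim.} \emph{$U^n\zeta\in\mathcal E$ for only finitely many $n$.}

\medskip
Otherwise there are distinct $n_j$ such that $U^{n_j}\zeta\in\mathcal E$ converges weakly to some $\zeta'\in\mathcal E$. By minimality $\|\zeta'\|\ge\|\zeta\|$, so the convergence is in norm. Hence $\|U^n\zeta-\zeta\|$ is arbitrarily small for suitable $n=n_i-n_j\ne0$. For such an $n$, the negligible solution $(\sigma^n-1)Z(\zeta)$ is uniformly smaller than $\ep$, so it is zero by Lemma \ref{lem-small}. Then $Z(\zeta)$ is periodic and negligible, hence zero. This contradicts $\zeta\in\mathcal E$ and proves the claim.

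\medskip
By the claim and Lemma \ref{lem-small}, $Z(\zeta)$ decays exponentially in both directions. Consider the identity
\begin{equation}\label{final}
e(-\Phi(P\zeta))\,\Psi'_\zeta-\Psi_\zeta=\big(e(Z(\zeta))-1\big)\Psi_\zeta .
\end{equation}
The right side is summable, so it is the transform of an absolutely continuous measure.

On the other hand, $\zeta$ is a weak limit of characters with frequencies tending to infinity. By the Riemann--Lebesgue lemma, $\zeta$ vanishes almost everywhere for the absolutely continuous part of $\nu$. So $\Psi_\zeta$ and $\Psi'_\zeta$ are transforms of singular measures. The convolution of a discrete measure with a singular measure is singular. By Lemma \ref{lem-ap}, the left side of \eqref{final} is therefore the transform of a singular measure.

Both sides must vanish. Since $\Psi_\zeta\ge c>0$, we get $Z(\zeta)=0$, which contradicts $\zeta\in\mathcal E$.
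\end{proof}

\subsection{Proof of Theorem C}\

\medskip

By Proposition \ref{prop-vanish} and compactness, $Z(\xi)_k=Z(U^k\xi)_0\to0$ as $|k|\to\infty$. We have $x=\Phi(P\xi)+Z(\xi)$. Take $m$ and $a$ from Lemma \ref{lem-ap} with $\zeta=\xi$, and let $b$ be the lift of $mZ(\xi)$ with values in $[-\frac12,\frac12)$. Then $mx\equiv a+b\pmod 1$, and $b_k\to0$ as $|k|\to\infty$. \qed

\end{document}
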